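\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Kx}{K^{\times}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[A short proof of Carlet's Kasami conjecture]
      {A short proof of Carlet's cyclic-additive conjecture
       for the Kasami monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the field with $2^{n}$ elements, let $k$ be prime to $n$, and let
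$\Delta_{k}$ be the value set on $K$ of $(b+1)^{d_{k}}+b^{d_{k}}+1$, where
$d_{k}=4^{k}-2^{k}+1$.  Carlet conjectured, and Nagy, McNeil and Vajda recently
proved, that $v_{1}x+v_{2}y+(v_{1}+v_{2})z=0$ has exactly $2^{2n-3}$ solutions
in $\Delta_{k}^{3}$ whenever $v_{1},v_{2}\in K$ are distinct and nonzero.  We
give a short proof that treats odd and even $n$ together.  Its only inputs are
the orthogonality of additive characters and textbook properties of the group
law on a plane cubic.  It needs no Gauss sums and no explicit addition
formulas, and it assumes neither the APN property of the Kasami monomial nor
the Dillon--Kashyap formula.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Cyclic-additive difference sets}

Let $K$ be a finite field of order $Q=2^{n}$.  Following
Carlet~\cite{Carlet}, call $\Delta\subseteq K$ a \emph{cyclic-additive
difference set with Singer-like parameters} if, for any two distinct elements
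$v_{1},v_{2}\in\Kx$, the equation
\begin{equation}\label{eq:carlet}
  v_{1}x+v_{2}y+(v_{1}+v_{2})z=0
\end{equation}
has exactly $Q^{2}/8$ solutions in $\Delta^{3}$.  The notion comes from the
theory of almost perfect nonlinear (APN) functions.  Carlet showed that an APN
power permutation is componentwise Walsh uniform precisely when the image of
its normalised derivative is such a set.

\subsection{The conjecture}

For $k\in\N$ put
\[
  d_{k}=4^{k}-2^{k}+1,\qquad
  \delta_{k}(b)=(b+1)^{d_{k}}+b^{d_{k}}+1,\qquad
  \Delta_{k}=\delta_{k}(K).
\]
Thus $\delta_{k}$ is the normalised derivative of the \emph{Kasami monomial}
$x^{d_{k}}$.  Carlet's conjecture, which also appeared as a problem at
NSUCRYPTO~2019~\cite{NSUCRYPTO}, asserts that $\Delta_{k}$ has the above
property when $\gcd(k,n)=1$.  Nagy and Vajda~\cite{NV} settled the cases
$k\equiv\pm1,\pm2\pmod n$.  Nagy, McNeil and Vajda~\cite{NMV} then proved the
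full conjecture and verified it in Lean.

\subsection{The result}

The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}[Main theorem]\label{thm:main}
Let $|K|=2^{n}$ and let $k\in\N$ be prime to $n$.  If $v_{1},v_{2}\in K$ are
distinct and nonzero, then
\[
  \bigl|\{(x,y,z)\in\Delta_{k}^{3}:
     v_{1}x+v_{2}y+(v_{1}+v_{2})z=0\}\bigr|=2^{2n-3}.
\]
\end{theorem}

No earlier result on Kasami functions is assumed.  Beyond basic finite field
theory, the proof quotes only two standard facts about elliptic curves, which
are stated in \S\ref{ssec:curve}.

\subsection{Outline of the proof}

There are five steps.

\emph{Step 1 (Section~\ref{sec:defs}): enlarge the parameter.}  Adding a
multiple of $n$ to $k$ does not change $\delta_{k}$, so we may take $k$ prime
to $6n$.  Then $2^{k}+1=3m$ with $m$ prime to $Q^{2}-1$.

\emph{Step 2 (Section~\ref{sec:walsh}): the Walsh formula.}  Fourier inversion
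on $K^{2}$ expresses the character sums of $\delta_{k}$ through those of the
monomial $w^{m}$.

\emph{Step 3 (Section~\ref{sec:counting}): counting.}  The second moment of
this formula gives $|\Delta_{k}|=Q/2$, so that \eqref{eq:carlet} has $Q^{2}/8$
solutions on average.  The third moment shows that it has at least $Q^{2}/8$
solutions, provided that the system
\begin{equation}\label{eq:system}
  w_{1}+w_{2}+w_{3}=0,\qquad
  A_{1}w_{1}^{m}+A_{2}w_{2}^{m}+A_{3}w_{3}^{m}=0
\end{equation}
is solvable in $\PP^{2}(K)$ for every $K$-rational point
$P=(A_{1}:A_{2}:A_{3})$ of the Fermat cubic.

\emph{Step 4 (Section~\ref{sec:geometry}): two chords.}  In characteristic two,
the three points $X,Y,Z$ in which a line meets the Fermat cubic satisfy
$\sum x_{i}y_{i}z_{i}=0$.  With $\pi$ the Frobenius map, we find a point $X$
over $\Kb$ such that the chord through $X$ and $\pi^{k}X$ meets the curve again
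in $P$, while the chord through $X$ and $\pi X$ meets it again in a
$K$-rational point.  The first chord shows that $w_{i}=x_{i}^{3}$ solves
\eqref{eq:system}.  The second shows that this solution is $K$-rational.

\emph{Step 5 (Section~\ref{sec:assembly}): equality.}  No count lies below the
average, so all counts are equal to it.

\subsection{Relation to earlier work}

The overall strategy is that of \cite{NV,NMV}: turn the problem into a root
count, find a root on the Fermat cubic, and compare with the average.  A
conversion of triple counts into root counts appears earlier in
Tang~\cite{Tang}.  We also take from \cite[Lemma~8.12]{NMV} the idea of
dividing $1+\pi^{k}$ by $1+\pi$, and Lemma~\ref{lem:chord} below is a symmetric
form of the identity in \cite[Lemma~8.6]{NMV}.  The simplification affects both
the analytic and the geometric part.

The analytic part of \cite{NMV} starts from two quoted results, the APN
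property and the Gauss-sum formula of Dillon and Kashyap~\cite{DK} for the
difference sets of Dillon and Dobbertin~\cite{DD}.  Here a single direct
computation, Theorem~\ref{thm:walsh}, replaces both of them and all the
subsequent Gauss-sum algebra.  The statement of that theorem is not new.  It is
an additive form of the formulas of \cite{DD,DK}, and is deduced from \cite{DK}
in \cite[Lemmas~7.8--7.9]{NMV}.  The closed form of $\delta_{k}$ from which we
start is well known~\cite{Dobbertin,DD}.  The use of Dickson polynomials in
this setting goes back to Cohen and Matthews~\cite{CM}, and their combination
with additive Fourier analysis to \cite{DD}.

The geometric part of \cite{NMV} uses the Hessian addition formulas, excludes
their degenerate cases, and treats odd and even $n$ separately.  For even $n$
it also needs the relation $\pi^{2}=[-2]$, a norm computation, and explicit
coordinates for an isogeny of degree three.  Here all of this is replaced by a
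short injectivity argument and two applications of Lemma~\ref{lem:chord}, which
has no exceptional cases.  Finally, allowing $k>n$ removes the need to pass
between the parameters $k$ and $n-k$.

\section{Notation and normalisation of the parameter}\label{sec:defs}

Theorem~\ref{thm:main} is vacuous for $n=1$, so let $n\ge2$.  We write
$\psi(x)=(-1)^{\Tr_{K/\F_{2}}(x)}$ and use without further comment that
\[
  \psi(x^{2})=\psi(x),\qquad \sum_{x\in K}\psi(cx)=Q\,\one_{c=0}.
\]

The positive integer $d_{k}$ depends modulo $Q-1$ only on $k\bmod n$.  Hence
$\delta_{k+jn}=\delta_{k}$ as functions on $K$ for all $j\ge0$.  Since
$\gcd(k,n)=1$, each prime $p\in\{2,3\}$ divides $k+jn$ for at most one class of
$j$ modulo $p$.  By the Chinese remainder theorem we may therefore assume, for
the rest of the paper, that
\begin{equation}\label{eq:normal}
  \gcd(k,6n)=1.
\end{equation}
Put $q=2^{k}$, $\delta=\delta_{k}$ and $\Delta=\Delta_{k}$.

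\begin{lemma}[The exponent $m$]\label{lem:m}
The number $m=(q+1)/3$ is an integer prime to $3$, and both $m$ and $q-1$ are
prime to $Q^{2}-1$.  In particular, $w\mapsto w^{m}$ permutes $K$.
\end{lemma}
\begin{proof}
As $k\equiv\pm1\pmod 6$, we have $q+1\equiv3$ or $6\pmod 9$.  As
$\gcd(k,2n)=1$, we have $\gcd(q-1,Q^{2}-1)=1$.  Finally, $m$ divides $q^{2}-1$
and is prime to $3$, while $\gcd(q^{2}-1,Q^{2}-1)=3$.
\end{proof}

\begin{lemma}[Closed form of the derivative]\label{lem:closed}
We have $\delta(0)=\delta(1)=0$, and
\[
  \delta(b)=\frac{(b^{q}+b)^{q+1}}{b^{2q}+b^{q}}
  \qquad(b\in K\setminus\{0,1\}).
\]
\end{lemma}
\begin{proof}
The first claim is clear.  Since $b^{2q}+b^{q}=b^{q}(b+1)^{q}$ and
$d_{k}+q=q^{2}+1$,
\begin{align*}
  (b^{2q}+b^{q})\,\delta(b)
   &=b^{q}(b^{q^{2}}+1)(b+1)+b^{q^{2}+1}(b^{q}+1)+b^{2q}+b^{q}\\
   &=b^{q^{2}+q}+b^{q^{2}+1}+b^{2q}+b^{q+1}
    =(b^{q}+b)^{q+1}.\qedhere
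\end{align*}
\end{proof}

\section{The Walsh formula}\label{sec:walsh}

For $a,A\in K$ define
\[
  W(a)=\sum_{b\in K}\psi\bigl(a\,\delta(b)\bigr),\qquad
  V(A)=\sum_{w\in K}\psi(w+Aw^{m}).
\]
Note that $W(0)=Q$ and $V(0)=0$.

\begin{theorem}[Walsh formula]\label{thm:walsh}
For every $a\in\Kx$,
\[
  W(a)=\sum_{A\in K,\ A^{3}=a}V(A).
\]
\end{theorem}

By Lemma~\ref{lem:closed}, $W(a)$ is essentially the sum of $\psi(as^{q+1}/t)$
over an additive subgroup of the $(s,t)$-plane.  We shall move this sum to the
dual subgroup, which is
\[
  C=\{(x,y)\in K^{2}: y^{2}+y=x^{2q}+x^{2}\}.
\]
The point is that the distribution of $y/x^{q+1}$ on $C$ does not depend
on~$k$.

\subsection{Two auxiliary sums}

\begin{lemma}[Distribution on the dual subgroup]\label{lem:dickson}
For every function $f\colon K\to\C$,
\[
  \sum_{(x,y)\in C,\ x\neq0}f\bigl(y/x^{q+1}\bigr)
   =\sum_{u\in\Kx}f(u)+\sum_{u\in\Kx}f(u^{3}+u).
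\]
\end{lemma}
\begin{proof}
Let $D_{j}$ be the Dickson polynomial over $\F_{2}$, defined by
$D_{j}(z+z^{-1})=z^{j}+z^{-j}$.  Then $D_{j}(0)=0$,
$D_{i}\circ D_{j}=D_{ij}$ and $D_{3}(u)=u^{3}+u$.  Every $u\in K$ has the form
$z+z^{-1}$ with $z\in\F_{Q^{2}}^{\times}$, so $D_{i}$ and $D_{j}$ are mutually
inverse on $K$ when $ij\equiv1\pmod{Q^{2}-1}$.  By Lemma~\ref{lem:m}, both
$D_{q-1}$ and $D_{m}$ therefore permute $\Kx$.

In the variables $u=1/x$ and $c=y/x^{q+1}$, the equation of $C$ reads
\[
  c^{2}+u^{q+1}c+u^{2q}+u^{2}=0 .
\]
For fixed $u\in\Kx$ its roots are $D_{q-1}(u)$ and $D_{q+1}(u)$.  Indeed, if
$u=z+z^{-1}$, the sum of these two elements is
$(z^{q}+z^{-q})(z+z^{-1})=u^{q+1}$, and their product is
$z^{2q}+z^{-2q}+z^{2}+z^{-2}=u^{2q}+u^{2}$.  They are distinct because their
sum is nonzero.  The left-hand side of the lemma is thus
\[
  \sum_{u\in\Kx}f\bigl(D_{q-1}(u)\bigr)
  +\sum_{u\in\Kx}f\bigl(D_{3}(D_{m}(u))\bigr),
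\]
and it remains to reindex by the two permutations.
\end{proof}

\begin{lemma}[A sum detecting cube roots]\label{lem:cube}
For $e\in K$ and $\varepsilon\in\{0,1\}$,
\[
  \sum_{u,t\in\Kx}\psi\bigl(e/t+t(u^{3}+\varepsilon u)\bigr)
   =\sum_{r\in\Kx}\psi(\varepsilon r)\bigl(Q\,\one_{r^{3}=e}-1\bigr).
\]
\end{lemma}
\begin{proof}
Substitute $t=r^{2}/u$ with $r\in\Kx$.  The summand becomes
\[
  \psi\bigl(eu/r^{2}+r^{2}u^{2}+\varepsilon r^{2}\bigr)
   =\psi(\varepsilon r)\,\psi\bigl(u(e/r^{2}+r)\bigr).
\]
Now sum over $u\in\Kx$.
\end{proof}

\subsection{Proof of the Walsh formula}

\begin{proof}[Proof of Theorem~\ref{thm:walsh}]
Let $\nu$ be the number of cube roots of $a$ in $K$, and put
\[
  F(x,y)=\sum_{s\in K}\sum_{t\in\Kx}\psi\bigl(as^{q+1}/t+xs+yt\bigr).
\]
By Fourier inversion on $K^{2}$,
\[
  \frac{1}{Q^{2}}\sum_{x,y\in K}F(x,y)\,\psi(xs+yt)
   =\begin{cases}\psi(as^{q+1}/t),&t\neq0,\\ 0,&t=0.\end{cases}
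\]
Take $s=b^{q}+b$ and $t=b^{2q}+b^{q}$, and sum over $b\in K$.  By
Lemma~\ref{lem:closed}, the right-hand side sums to $W(a)-2$.  On the left,
\[
  \psi(xs+yt)=\psi\bigl(b^{2q}(x^{2}+x^{2q}+y+y^{2})\bigr)
\]
sums to $Q\,\one_{(x,y)\in C}$.  Hence $Q(W(a)-2)=\sum_{(x,y)\in C}F(x,y)$.

The points of $C$ with $x=0$ are $(0,0)$ and $(0,1)$.  For $x\neq0$, replacing
$(s,t)$ by $(s/x,\,t/x^{q+1})$ shows that $F(x,y)=F(1,y/x^{q+1})$.  So
Lemma~\ref{lem:dickson} gives
\begin{equation}\label{eq:four}
  Q\bigl(W(a)-2\bigr)
   =F(0,0)+\sum_{u\in\Kx}F(1,u)+F(0,1)+\sum_{u\in\Kx}F(1,u^{3}+u).
\end{equation}

\emph{First two terms.}  From
$\sum_{t\in\Kx}\psi(as^{q+1}/t)=Q\,\one_{s=0}-1$ we get $F(0,0)=0$ and
$F(1,0)=Q$.  Also $\sum_{u\in K}F(1,u)=0$, because $t\neq0$ in the definition
of $F$.  The first two terms therefore add up to $-Q$.

\emph{Third term.}  The part of $F(0,1)$ with $s=0$ equals $-1$.  For
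$s\neq0$ put $u=s^{m}$, so that $s^{q+1}=u^{3}$, and replace $t$ by $tu^{3}$.
By Lemma~\ref{lem:cube} with $\varepsilon=0$,
\[
  F(0,1)=-1+\sum_{u,t\in\Kx}\psi(a/t+tu^{3})=Q\nu-Q .
\]

\emph{Fourth term.}  By Lemma~\ref{lem:cube} with $\varepsilon=1$ and
$e=as^{3m}$, this term equals
\[
  \sum_{s\in K}\psi(s)\sum_{r\in\Kx}\psi(r)
     \bigl(Q\,\one_{r^{3}=as^{3m}}-1\bigr).
\]
The $-1$ contributes nothing, since $\sum_{s}\psi(s)=0$.  For $r\neq0$, the
condition $r^{3}=as^{3m}$ means that $s\neq0$ and $r=As^{m}$ with $A^{3}=a$.
The fourth term is thus
\[
  Q\sum_{A^{3}=a}\ \sum_{s\in\Kx}\psi(s+As^{m})
   =Q\sum_{A^{3}=a}V(A)-Q\nu .
\]

Altogether, the right-hand side of \eqref{eq:four} is
$Q\bigl(\sum_{A^{3}=a}V(A)-2\bigr)$, as required.
\end{proof}

\section{Counting identities from the Walsh formula}\label{sec:counting}

For a \emph{slope} $\rho\in K\setminus\{0,1\}$ let
\[
  N(\rho)=\bigl|\{(x,y,z)\in\Delta^{3}:x+\rho y+(1+\rho)z=0\}\bigr|.
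\]
We first recover the classical APN property and the average of $N(\rho)$ found
in \cite{NV}.

\begin{proposition}[Half-size and slope average]\label{prop:average}
The map $\delta\colon K\to\Delta$ is two-to-one, and
\[
  \sum_{\rho\neq0,1}N(\rho)=(Q-2)\,\frac{Q^{2}}{8}.
\]
\end{proposition}
\begin{proof}
Let $\zeta$ run over the cube roots of unity in $K$.  Then so does
$\zeta^{m}$, and Theorem~\ref{thm:walsh} together with $V(0)=0$ gives
\[
  \sum_{a\in\Kx}W(a)^{2}
   =\sum_{\zeta}\sum_{A\in K}V(A)V(\zeta^{m}A)
   =Q\sum_{\zeta}\sum_{w\in K}\psi(\zeta w+w)=Q^{2}.
\]
Here the sum over $A$ selects the pairs $(w',w)$ with
$(w')^{m}=(\zeta w)^{m}$, that is, with $w'=\zeta w$.  The number of pairs
$(b,b')$ with $\delta(b)=\delta(b')$ is therefore
$Q^{-1}\sum_{a\in K}W(a)^{2}=2Q$.  The pairs $(b,b)$ and $(b,b+1)$ already
account for this number.  So $\delta$ is two-to-one and $|\Delta|=Q/2$.

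Now fix $(x,y,z)\in\Delta^{3}$ and consider the equation $x+z=\rho(y+z)$.  It
holds for all $Q-2$ slopes if $x=y=z$, for exactly one slope if $x,y,z$ are
pairwise distinct, and for no slope otherwise.  Hence
\[
  \sum_{\rho\neq0,1}N(\rho)
   =(Q-2)\frac Q2+\frac Q2\Bigl(\frac Q2-1\Bigr)\Bigl(\frac Q2-2\Bigr)
   =(Q-2)\,\frac{Q^{2}}{8}.\qedhere
\]
\end{proof}

For $P=(A_{1}:A_{2}:A_{3})\in\PP^{2}(K)$, let $R(P)$ be the number of solutions
$(w_{1}:w_{2}:w_{3})\in\PP^{2}(K)$ of the system \eqref{eq:system}.

\begin{proposition}[Root-count identity]\label{prop:rootcount}
For a slope $\rho$, let $\mathcal P_{\rho}$ be the possibly empty set of points
$(A_{1}:A_{2}:A_{3})\in\PP^{2}(K)$ with
$(A_{1}^{3}:A_{2}^{3}:A_{3}^{3})=(1:\rho:1+\rho)$.  Then
\[
  N(\rho)=\frac{Q^{2}}{8}
     +\frac{Q}{8}\sum_{P\in\mathcal P_{\rho}}\bigl(R(P)-1\bigr).
\]
\end{proposition}
\begin{proof}
Since $\delta$ is two-to-one, orthogonality gives
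\[
  8Q\,N(\rho)
   =Q^{3}+\sum_{\lambda\in\Kx}
      W(\lambda)\,W(\lambda\rho)\,W\bigl(\lambda(1+\rho)\bigr).
\]
By Theorem~\ref{thm:walsh}, the last sum is the sum of
$V(A_{1})V(A_{2})V(A_{3})$ over all vectors $(A_{1},A_{2},A_{3})\in K^{3}$
that represent a point of $\mathcal P_{\rho}$.  As $V(0)=0$, the vectors
representing a fixed point $P=(A_{1}:A_{2}:A_{3})$ contribute
\[
  \sum_{\mu\in K}V(\mu A_{1})V(\mu A_{2})V(\mu A_{3})
   =Q\sum_{w\in\Gamma}\psi(w_{1}+w_{2}+w_{3}),
\]
where $\Gamma=\{w\in K^{3}:\sum A_{i}w_{i}^{m}=0\}$.  The set $\Gamma$ has
$Q^{2}$ elements by Lemma~\ref{lem:m}, and it is stable under scalars.  So it
is a union of $Q+1$ lines through the origin.  The sum of
$\psi(w_{1}+w_{2}+w_{3})$ is $Q$ on each of the $R(P)$ lines where
$w_{1}+w_{2}+w_{3}$ vanishes identically, and $0$ on the others.  Adding these
sums counts the origin $Q$ times too often.  Hence $P$ contributes
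$Q\bigl(Q\,R(P)-Q\bigr)$, and the formula follows.
\end{proof}

\section{The Fermat cubic and the existence of a root}\label{sec:geometry}

Let $E$ be the plane cubic $x_{1}^{3}+x_{2}^{3}+x_{3}^{3}=0$, and let $\Kb$ be
an algebraic closure of $K$.

\begin{theorem}[Root existence]\label{thm:root}
For every $P\in E(K)$ we have $R(P)\ge1$.
\end{theorem}

\subsection{The curve and its chords}\label{ssec:curve}

The curve $E$ is smooth, and we take the flex $O=(1:1:0)$ as its origin.  We
use the following standard facts; see \cite[\S III.2, Theorem~III.3.6 and
Theorem~II.2.3]{Silverman}.
\begin{enumerate}
\item[(E1)] $E(\Kb)$ is an abelian group with zero $O$, in which $X+Y+Z=O$
  exactly when $X,Y,Z$ are the intersection points of $E$ with a line, counted
  with multiplicity.  The group operations are morphisms defined over $\F_{2}$.
\item[(E2)] A nonconstant morphism $E\to E$ is surjective on $E(\Kb)$.
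\end{enumerate}
By (E1), the map
$\pi(x_{1}:x_{2}:x_{3})=(x_{1}^{2}:x_{2}^{2}:x_{3}^{2})$ is an endomorphism,
and the fixed points of $\pi^{j}$ form the subgroup $E(\F_{2^{j}})$.  Every
nonzero element of $\F_{4}$ has cube $1$, so $E(\F_{4})$ consists of the points
of $\PP^{2}(\F_{4})$ with exactly one zero coordinate.  Thus $|E(\F_{4})|=9$.

\begin{lemma}[Chord identity]\label{lem:chord}
Let $X,Y,Z\in E(\Kb)$ have coordinates $x_{i},y_{i},z_{i}$.  If $X+Y+Z=O$, then
\[
  x_{1}y_{1}z_{1}+x_{2}y_{2}z_{2}+x_{3}y_{3}z_{3}=0 .
\]
\end{lemma}
\begin{proof}
If $X=Y=Z$, this is the equation of $E$.  Otherwise we may assume by symmetry
that $X\neq Y$.  On the line through $X$ and $Y$ the cubic form is
\[
  \sum_{i}(sx_{i}+ty_{i})^{3}=st(\alpha s+\beta t),\qquad
  \alpha=\sum_{i}x_{i}^{2}y_{i},\quad \beta=\sum_{i}x_{i}y_{i}^{2}.
\]
A smooth cubic contains no line, so $(\alpha,\beta)\neq(0,0)$.  The third
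intersection point $Z$ therefore has coordinates
$z_{i}=\beta x_{i}+\alpha y_{i}$, and
$\sum x_{i}y_{i}z_{i}=\beta\alpha+\alpha\beta=0$.
\end{proof}

\subsection{Construction of the root}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
Put $G=\sum_{j=0}^{k-1}(-\pi)^{j}$.  Since $k$ is odd,
\[
  G\circ(1+\pi)=(1+\pi)\circ G=1+\pi^{k}.
\]

\emph{(1) $G$ permutes $E(K)$.}  Let $Y\in E(K)$ satisfy $GY=O$.  Then
$\pi^{k}Y=-Y$, so $Y$ is fixed by $\pi^{2k}$.  It is also fixed by $\pi^{2n}$,
and hence by $\pi^{2}$.  Therefore $Y\in E(\F_{4})$ and
$\pi Y=\pi^{k}Y=-Y$.  It follows that $9Y=O$ and $kY=GY=O$.  As $3\nmid k$, we
get $Y=O$.  So $G$ is injective on the finite group $E(K)$, and hence
bijective.

\emph{(2) Two chords.}  Write $P=(A_{1}:A_{2}:A_{3})$, and choose
$B=(B_{1}:B_{2}:B_{3})\in E(K)$ with $GB=P$, all coordinates being taken in
$K$.  The kernel of $1+\pi$ is fixed pointwise by $\pi^{2}$, so it is finite
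and $1+\pi$ is nonconstant.  By (E2) there is a point
$X=(x_{1}:x_{2}:x_{3})\in E(\Kb)$ with
\[
  X+\pi X+B=O .
\]
Applying $G$ gives
\[
  X+\pi^{k}X+P=O .
\]

\emph{(3) The root.}  Put $w_{i}=x_{i}^{3}$, so that
$x_{i}^{q+1}=w_{i}^{m}$.  The equation of $E$ and Lemma~\ref{lem:chord},
applied to the two relations above, give
\[
  \sum_{i}w_{i}=0,\qquad \sum_{i}B_{i}w_{i}=0,\qquad
  \sum_{i}A_{i}w_{i}^{m}=0 .
\]
The first two equations define lines over $K$, which are distinct because
$(1:1:1)\notin E$.  Their intersection point $(w_{1}:w_{2}:w_{3})$ thus lies in
$\PP^{2}(K)$.  By the first and third equations, it solves \eqref{eq:system}.
\end{proof}

\section{Assembling the proof}\label{sec:assembly}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Section~\ref{sec:defs} we may assume \eqref{eq:normal}.  For each slope
$\rho$, the set $\mathcal P_{\rho}$ is contained in $E(K)$, since
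$1+\rho+(1+\rho)=0$.  Proposition~\ref{prop:rootcount} and
Theorem~\ref{thm:root} therefore give $N(\rho)\ge Q^{2}/8$.  By
Proposition~\ref{prop:average}, the $Q-2$ numbers $N(\rho)$ have average
$Q^{2}/8$, so each of them equals $Q^{2}/8$.

If $v_{1},v_{2}$ are distinct and nonzero, then $\rho=v_{2}/v_{1}$ is a slope.
Dividing \eqref{eq:carlet} by $v_{1}$ shows that it has
$N(\rho)=Q^{2}/8=2^{2n-3}$ solutions in $\Delta_{k}^{3}$.
\end{proof}

\end{document}
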